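\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand\Rb{\mathbb{R}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\eps{\varepsilon}
\newcommand\sbr[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

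\title[Classification of $\Rb$-linear unitary preservers]{A classification of $\Rb$-linear unitary preservers of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $\Rb$-linear unitary preservers on a unital C$^*$-algebra with no two-dimensional irreducible representation. After doubling the Hilbert space, every such map is a centrally weighted sum of anticommuting blocks. The blocks come from the canonical anticommutation relations, from finitely many commuting $*$-homomorphisms or $*$-anti-homomorphisms, and from unitary representations of the Lie superalgebras $\mathfrak{sl}(n|n)$. The hypothesis on the domain is necessary, and without it the problem contains the classification of Hilbert space contractions. For $n\geq3$ we list all preservers from $M_n(\Cb)$ to $M_m(\Cb)$, and show that the least $m$ admitting a non-Jordan one is $\min\{2^{n-1},n^2\}$.
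\end{abstract}

\maketitle

\section{Introduction}

A linear preserver problem asks how much of an algebra is remembered by a distinguished subset. For the unitary group and complex scalars the answer is classical. Marcus \cite{Mar} showed that a unital $\Cb$-linear map of $M_n(\Cb)$ sending unitaries to unitaries is a $*$-automorphism or a $*$-anti-automorphism. Russo and Dye \cite{RD} proved that between C$^*$-algebras such a map is a Jordan $*$-homomorphism. For matrix algebras of different sizes, see also \cite{CL}.

Real scalars allow many more maps. Wei \cite{Wei} found exceptional preservers of $O(n)$ for $n=2,4,8$, and Kuzma, Li and Poon \cite{KLP} described the $\Rb$-linear bijections of $M_n(\Cb)$ that send unitaries to multiples of unitaries. The systematic study of $\Rb$-linear unitary preservers $\varphi:\cC\to\cB(\cH)$ on a unital C$^*$-algebra $\cC$ is due to Cui, Wu and Yuan \cite{CWY}. For unital $\varphi$ and self-adjoint $H,K$ they write
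\[
\varphi(H+iK)=\alpha(H)+i\beta_1(H)+iJ\bigl(\alpha(K)+i\beta_2(K)\bigr).
\]
They treat abelian domains, self-maps of $M_n(\Cb)$, and the domain $M_2(\Cb)$, the last in terms of a system of operator equations. Their main result \cite[Theorem 5.14]{CWY} assumes that $\cC$ has no two-dimensional irreducible representation and that $\beta_1=\beta_2$. It describes the non-Jordan part of $\varphi$ by two Jordan $*$-homomorphisms and a positive contraction.

The aim of this paper is to remove the condition $\beta_1=\beta_2$ and to show that the condition on $\cC$ is the exact limit of the resulting classification. We attach to $\varphi$ the unique $\Cb$-linear map $\psi:\cC\to\cB(\cH\oplus\cH)$ with
\begin{equation}\label{eq:field}
\psi(A)+\psi(A)^*=\begin{pmatrix}0&\varphi(A)\\ \varphi(A)^*&0\end{pmatrix}.
\end{equation}
Our main result (Theorem \ref{thm:main}) states that, if $\cC$ has no two-dimensional irreducible representation, then $\varphi$ preserves unitaries if and only if
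\begin{equation}\label{eq:main}
\psi=\kappa+\sum_j T_j\ell_j,
\end{equation}
where the terms anticommute and the $T_j$ are central weights subject to one normalization. The map $\kappa$ satisfies the canonical anticommutation relations for a form $\omega_1(AB^*)+\omega_2(B^*A)$ with $\omega_1,\omega_2$ positive. Each $\ell_j$ comes either from finitely many commuting $*$-homomorphisms or $*$-anti-homomorphisms, or from a unitary representation of some $\mathfrak{sl}(n|n)$. The last kind of block carries a continuous parameter. We now describe the contents of each section.

In Section 2, we express the preserver property in terms of $\psi$ and introduce the three kinds of blocks. Here we use Goldstein's theorem on orthogonal forms \cite{Gol} and the Gould--Zhang classification of unitary $\mathfrak{gl}(m|n)$-modules \cite{GZ}.

In Section 3, we show that iterated brackets of $\psi$ obey the relations of a current superalgebra over a polynomial ring (Theorem \ref{thm:derived}). The polynomial variable acts as a bounded self-adjoint operator, and its spectral decomposition yields \eqref{eq:main} together with a uniqueness statement. The proof of Theorem \ref{thm:derived} is in the appendix. It uses the Steinberg relations for Lie superalgebras (see \cite{CS}) and an induction on degree in the spirit of \cite{RS}.

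In Section 4, we identify the terms and prove the main theorem. Sections 3 and 4 have analogues for Lie algebras. Janssens and Neeb \cite{JN} decompose bounded unitary representations of current algebras into evaluation representations, and Belti\c{t}\u{a} and Neeb \cite{BN} develop Schur--Weyl theory for C$^*$-algebras. We also adapt a method of Cuntz and Pedersen \cite{CP} for constructing traces, and the Frobenius recursion as used by Buchstaber and Rees \cite{BR}.

In Section 5, we list all preservers from $M_n(\Cb)$ to $M_m(\Cb)$ for $n\geq3$ (Theorem \ref{thm:matrix}). They are all of Jordan type when $m<\min\{2^{n-1},n^2\}$, and this bound is sharp (Corollary \ref{cor:threshold}). The case $m=n$ is \cite[Theorem 4.1]{CWY}. For arbitrary $\cC$, formula \eqref{eq:main} acquires one more term, supported on the type I$_2$ summand of $\cC^{**}$. We do not classify that term. We show instead that it cannot be removed, and that classifying it would classify all contractions up to unitary equivalence (Theorem \ref{thm:wild}).

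\section{Fields associated with $\Rb$-linear unitary preservers}

In this section we reformulate the problem and construct the basic examples. Preservers are not assumed to be unital or continuous. We write $\{S,T\}=ST+TS$. Hilbert spaces are $\Zb_2$-graded, and $\cH\oplus\cH$ has the obvious grading. The matrix units are $e_{ij}$, and elements of $M_n(\cN)$ are written $\sum a_{ij}e_{ij}$. For von Neumann algebras we refer to \cite{KR}.

Let $\psi$ be a $\Cb$-linear map from $\cC$ to the odd operators on a graded Hilbert space, and put
\[
D_\psi(A,B)=\{\psi(A),\psi(B)^*\}.
\]
We call $\psi$ a \textbf{field} if $\psi(A)^2=0$ for all $A$, and the \textbf{energy} $E(\psi):=D_\psi(U,U)$ is the same for all unitaries $U$. We omit the subscript of $D_\psi$ when it is clear. A field satisfies $\{\psi(A),\psi(B)\}=0$ and
\begin{equation}\label{eq:norm}
\|\psi(U)\xi\|^2+\|\psi(U)^*\xi\|^2=\langle\xi,E(\psi)\xi\rangle,
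\end{equation}
so it is bounded. Let $\cW^*(\psi)$ be the von Neumann algebra generated by its range, and let $\cZ(\psi)$ be the even part of the center of $\cW^*(\psi)$. Since $\psi(U)^2=0$, the energy commutes with every $\psi(U)$, and so it lies in $\cZ(\psi)$.

Two fields $\psi,\psi'$ \textbf{anticommute} if $\{\psi(A),\psi'(B)\}=\{\psi(A),\psi'(B)^*\}=0$ for all $A,B$. In that case even elements of $\cW^*(\psi)$ commute with $\cW^*(\psi')$, and odd elements of the two algebras anticommute. Suppose that fields $\psi_j$ mutually anticommute and that the finite sums of their energies are bounded. Applying \eqref{eq:norm} to finite subsums shows that $\sum_j\psi_j$ converges pointwise in the strong-$*$ topology to a field $\psi$ with $D_\psi=\sum_jD_{\psi_j}$. All sums of fields are meant in this sense.

\begin{lem}\label{lem:field}
An $\Rb$-linear map $\varphi:\cC\to\cB(\cH)$ preserves unitaries if and only if the map $\psi$ in \eqref{eq:field} is a field of energy $I$.
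\end{lem}

\begin{proof}
Let $\Phi(A)$ be the right side of \eqref{eq:field}, so that $\psi(A)=\frac12(\Phi(A)-i\Phi(iA))$. We have
\[
\Phi(e^{is}U)^2=e^{2is}\psi(U)^2+e^{-2is}\psi(U)^{*2}+D(U,U),\qquad s\in\Rb.
\]
Thus $\varphi$ preserves unitaries exactly when $\psi(U)^2=0$ and $D(U,U)=I$ for all unitaries $U$. In that case $\psi$ is bounded. For self-adjoint $H$, the first two derivatives of $\psi(e^{isH})^2=0$ at $s=0$ give $\{\psi(I),\psi(H)\}=0$ and $2\psi(H)^2+\{\psi(I),\psi(H^2)\}=0$. Hence $\psi(H)^2=0$, and polarization gives $\psi(A)^2=0$ for all $A$.
\end{proof}

Preservers $\varphi,\varphi'$ are \textbf{equivalent} if $\varphi'=V\varphi(\cdot)W$ for unitaries $V,W$, that is, if an even unitary intertwines their fields.

\begin{lem}\label{lem:LR}
Let $\psi$ be a field on $\cC$.
\begin{enumerate}
\item There are $*$-preserving linear maps $L,R$ from $\cC$ to the span of the values of $D$ such that $D(A,B)=L(AB^*)+R(B^*A)$.
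\item The normal extension of $\psi$ to $\cC^{**}$ is a field with the same energy.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H,K$ be self-adjoint with $HK=0$, and put $u=e^{isH}-I$, $w=e^{irK}-I$. The elements $I$, $I+u$, $I+w$, $I+u+w$ are unitary, so $D(u,w)+D(w,u)=0$. The coefficients of $sr$ and $s^2r$ give $D(H,K)=-D(K,H)$ and $D(H^2,K)=D(K,H^2)$. Apply the first identity to the positive and negative parts of $H$, and the second to their square roots. It follows that $D(H,K)=0$.

Goldstein's theorem \cite[Theorem 1.10]{Gol} says that a bounded bilinear form on $\cC$ vanishing on all such pairs has the form $f(AB)+g(BA)$ with $f,g\in\cC^*$. So for each normal functional $\omega$ there are $f,g\in\cC^*$ with
\[
\omega(D(A,B))=f(AB^*)+g(B^*A).
\]
This identity and $\{\psi(A),\psi(B)\}=0$ extend to $\cC^{**}$ by separate ultraweak continuity, which proves (2). The identity also shows that $(\sum A_sB_s^*,\sum B_s^*A_s)\mapsto\sum D(A_s,B_s)$ is well defined on a subspace of $\cC\oplus\cC$. Any linear extension to $\cC\oplus\cC$ gives $L$ and $R$. Since $D(A,B)^*=D(B,A)$, we may average these with $L(\cdot^*)^*$ and $R(\cdot^*)^*$.
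\end{proof}

Part (2) is a version of \cite[Theorem 2.5]{CWY}. By (1), for a central projection $c$ the maps $\psi(c\,\cdot)$ and $\psi((I-c)\,\cdot)$ are anticommuting fields, and the first has energy $D(c,I)$.

We call $\psi$ a \textbf{Clifford field} if every $D(A,B)$ lies in $\cZ(\psi)$. We call it a \textbf{Lie field} of sign $\eps=\pm1$ if
\begin{equation}\label{eq:Lie}
[D(A,B),\psi(C)]=\eps\,\psi(AB^*C-CB^*A).
\end{equation}
Taking adjoints then gives
\begin{equation}\label{eq:Lie*}
[D(A,B),\psi(C)^*]=-\eps\,\psi(BA^*C-CA^*B)^*.
\end{equation}
Passing to the opposite algebra reverses the sign.

In the next three examples, $\cZ$ is an abelian von Neumann algebra of even operators. A block \emph{over} $\cZ$ is required to commute with $\cZ$.

\begin{example}\label{ex:Cl}
A \textbf{Clifford block} over $\cZ$ is a linear map $\kappa$ with odd values such that
\[
\{\kappa(A),\kappa(B)\}=0,\qquad \{\kappa(A),\kappa(B)^*\}=\omega_1(AB^*)+\omega_2(B^*A)
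\]
for positive linear maps $\omega_1,\omega_2:\cC\to\cZ$. It is a Clifford field of energy $\omega_1(I)+\omega_2(I)$. When $\cZ=\Cb$, one example is given by the creation operators on the fermionic Fock space of this sesquilinear form.
\end{example}

\begin{example}\label{ex:tensor}
Let $\pi_1,\dots,\pi_k$ be $*$-homomorphisms, not necessarily unital, from $\cC$ to the even operators on a graded space $\cL$, with commuting ranges. Let $f_1,\dots,f_k$ be the annihilation operators on $\bigwedge\Cb^k$, and put
\begin{equation}\label{eq:tensor}
\tilde\ell(A)=\sum_{s=1}^k\pi_s(A)\otimes f_s .
\end{equation}
The summands anticommute, and the $s$-th contributes $\pi_s(AB^*)\otimes f_sf_s^*+\pi_s(B^*A)\otimes f_s^*f_s$ to $D(A,B)$. So $\tilde\ell$ is a Lie field of sign $+1$ and energy $\sum_s\pi_s(I)\otimes I$. With $*$-anti-homomorphisms the sign is $-1$. A \textbf{tensor block} is a field equivalent to the restriction of such an $\tilde\ell$, of either sign, to a graded reducing subspace.
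\end{example}

\begin{example}\label{ex:matrix}
Let $\sigma$ be a Lie field of sign $+1$ on $M_n(\Cb)$ that commutes with $\cZ$. Let $\pi:\cC\to M_n(\cZ)$ be a $*$-homomorphism or $*$-anti-homomorphism with $\pi(I)=zI_n$, $z\in\cZ$. Then
\[
\ell(A)=\sum_{i,j}\pi(A)_{ij}\,\sigma(e_{ij})
\]
is a Lie field of energy $zE(\sigma)$, as one sees by extending $\sigma$, $L$ and $R$ to $\cZ$-linear maps. We call it a \textbf{matrix block} over $\cZ$.
\end{example}

The possible $\sigma$ are known. By Lemma \ref{lem:LR} and \eqref{eq:Lie}, the formula
\[
\rho\begin{pmatrix}AB^*&C\\F^*&B^*A\end{pmatrix}=D_\sigma(A,B)+\sigma(C)+\sigma(F)^*
\]
identifies them with the bounded $*$-representations $\rho$ of $\mathfrak{sl}(n|n)$. Gould and Zhang \cite{GZ} (see also \cite[Section 3]{GIW}) determined the finite-dimensional irreducible $*$-representations of $\mathfrak{gl}(n|n)$, for the involution $e_{pq}^*=e_{qp}$. Up to a twist by a real multiple of the supertrace, their highest weights are
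\[
(\lambda_1+\gamma,\dots,\lambda_n+\gamma\mid\mu_1,\dots,\mu_n),
\]
where $\lambda,\mu$ are partitions with $\lambda_n=\mu_n=0$, and
\begin{equation}\label{eq:GZ}
\gamma\in(n-1,\infty),\qquad\text{or}\qquad \gamma\in\{0,\dots,n-1\}\ \text{ and }\ \mu_{\gamma+1}=0 .
\end{equation}
Denote the corresponding field by $\sigma_{\lambda,\mu,\gamma}$. Its energy is $n\gamma+|\lambda|+|\mu|$. If $\gamma=0$, then $\mu=0$ and the module occurs in $(\Cb^{n|n})^{\otimes|\lambda|}$.

\begin{lem}\label{lem:list}
Let $\sigma$ be a Lie field of sign $+1$ on $M_n(\Cb)$. Every irreducible representation of the unital C$^*$-algebra generated by its range carries $\sigma$ to some $\sigma_{\lambda,\mu,\gamma}$.
\end{lem}

\begin{proof}
In such a representation $\rho(I_{2n})=E(\sigma)$ is a scalar. A bounded $*$-representation of $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$ has finitely many isotypic components, so it generates a finite-dimensional algebra. By the Poincar\'e--Birkhoff--Witt theorem, the representation is therefore finite-dimensional.

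The common kernel $\cK_0$ of the anticommuting nilpotents $\sigma(A)$ is nonzero and is invariant under every $D(A,B)$. Let $\cK_m$ be spanned by the vectors $\sigma(B_1)^*\cdots\sigma(B_m)^*\xi$ with $\xi\in\cK_0$. By \eqref{eq:Lie*} we have $\sigma(A)\cK_m\subseteq\cK_{m-1}$, so the $\cK_m$ are orthogonal and span the space. Letting $\diag(0,I_n)$ act as $m$ on $\cK_m$ extends $\rho$ to $\mathfrak{gl}(n|n)$, and the parity of $m$ grades the space. The Gould--Zhang theorem now applies.
\end{proof}

\section{Decomposition of fields on von Neumann algebras}

In this section we split a field into a Clifford field and weighted Lie fields. The algebraic input is the following theorem, which is proved in the appendix.

\begin{thm}\label{thm:derived}
Let $\psi$ be a field on $\cM=M_n(\cN)$, where $\cN$ is a von Neumann algebra and $n\geq3$. There are linear maps $\psi^{(0)}=\psi,\psi^{(1)},\dots$ from $\cM$ to the odd part of $\cW^*(\psi)$, whose norms grow at most exponentially, such that
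\begin{enumerate}
\item $\{\psi^{(j)}(A),\psi^{(k)}(B)\}=0$;
\item $D^{(j+k)}(A,B):=\{\psi^{(j)}(A),\psi^{(k)}(B)^*\}$ depends on $j,k$ only through $j+k$;
\item $[D^{(m)}(A,B),\psi^{(k)}(C)]=\psi^{(m+k+1)}(AB^*C-CB^*A)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:Dm}
For central $c\in\cM$ and unitary $U\in\cM$,
\[
D^{(m)}(cA,B)=D^{(m)}(A,c^*B),\qquad D^{(m)}(cU,U)=D^{(m)}(c,I)\in\cZ(\psi).
\]
\end{lem}

\begin{proof}
By linearity and continuity, we may assume that $c$ is a projection. For $A=ae_{ij}$ and $l\neq j$, we have $\psi^{(k+1)}(cA)=[D(ce_{il},ce_{il}),\psi^{(k)}(cA)]$. By induction, $\psi((I-c)B)^*$ anticommutes with every $\psi^{(k)}(cA)$. So $D^{(m)}(cA,(I-c)B)=0$. The same holds with $c$ and $I-c$ exchanged, and the first identity follows.

By Theorem \ref{thm:derived}(3), the self-adjoint operators $D^{(m)}(U,U)$ and $D^{(m)}(c,c)$ lie in $\cZ(\psi)$. Let $m\geq1$, $x=ab-ba$ with $a,b\in\cM$, and $h=D(a,b^*)-D(ba,I)$. Then $[h,\psi^{(k)}(C)]=\psi^{(k+1)}(xC)$ and $[h^*,\psi^{(k)}(C)]=\psi^{(k+1)}(x^*C)$. Hence
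\[
0=[h,D^{(m-1)}(U,U)]=D^{(m)}(xU,U)-D^{(m)}(U,x^*U).
\]
The right side also vanishes for central $x$. By the Dixmier approximation theorem, commutators and central elements span a norm-dense subspace of $\cM$, so it vanishes for all $x$. Thus $D^{(m)}(e^{isH},e^{isH})$ has zero derivative in $s$ for self-adjoint $H$. Every unitary in $\cM$ is an exponential, so $D^{(m)}(U,U)=D^{(m)}(I,I)$. For $m=0$ this holds by definition. Replacing $U$ by $cU+I-c$ gives the second identity.
\end{proof}

\begin{lem}\label{lem:gap}
A Lie field $\ell$ on $M_n(\cN)$, $n\geq2$, satisfies $E(\ell)\geq\supp E(\ell)$.
\end{lem}

\begin{proof}
Let $z$ be the spectral projection of $E(\ell)$ for $[0,r]$, where $r<1$. Given $i,j$, choose $l\neq j$ and put $h=D(e_{il},e_{il})$. Completing $e_{il}$ to a permutation matrix and using Lemma \ref{lem:LR}, we get $0\leq h\leq E(\ell)$. So the derivation $[zh,\cdot\,]$ has norm at most $r$. But $[zh,z\ell(e_{ij})]=\pm z\ell(e_{ij})$ by \eqref{eq:Lie}. Hence $z\ell(e_{ij})=0$ for all $i,j$, and so $zE(\ell)=0$.
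\end{proof}

\begin{prop}\label{prop:split}
Let $\psi$ be a field on $\cM=M_n(\cN)$, $n\geq3$, with $E(\psi)\leq I$. Then $\psi=\kappa+\sum_jT_j\ell_j$, where the $T_j\in\cZ(\psi)$ are positive contractions, $\kappa$ is a Clifford field, and the $\ell_j$ are Lie fields. These fields mutually anticommute and take values in $\cW^*(\psi)$. Moreover, there are $*$-homomorphisms $\chi_j$ from the center of $\cM$ to $\cZ(\psi)$ with $\ell_j(cA)=\chi_j(c)\ell_j(A)$.
\end{prop}

\begin{proof}
We first build a functional calculus. Write $\cZ=\cZ(\psi)$. Let $\cA_0$ be the algebraic tensor product of $\cZ$, the center of $\cM$, and $\Cb[t]$, with $t^*=t$. For $b=z\otimes c\otimes t^k$ put $\psi[b](A)=z\psi^{(k)}(cA)$, and extend linearly in $b$. Set
\[
D_b(A,B)=\{\psi[b](A),\psi(B)^*\},\qquad \nu(b)=D_b(I,I)\in\cZ .
\]
Theorem \ref{thm:derived} and Lemma \ref{lem:Dm} give
\begin{equation}\label{eq:calc}
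\begin{gathered}
\{\psi[b](A),\psi[b'](B)\}=0,\qquad \{\psi[b](A),\psi[b'](B)^*\}=D_{bb'^*}(A,B),\\
D_b(U,U)=\nu(b),\qquad [D_b(A,B),\psi[b'](C)]=\psi[tbb'](AB^*C-CB^*A).
\end{gathered}
\end{equation}
In particular $\nu(b^*b)\geq0$. Since $\cZ$ is abelian, evaluation at its characters shows that each matrix $(\nu(b_i^*b_j))$ is positive. The Stinespring construction therefore represents $\cA_0$ on a pre-Hilbert space, with $\nu(b)=V^*bV$ and with the range of $V$ cyclic.

The first two tensor factors of $\cA_0$ are spanned by unitaries, so they act boundedly. Each vector $\eta$ of the pre-Hilbert space satisfies $\|t^k\eta\|\leq C_\eta r^k$, with $r$ independent of $\eta$. The iterated Cauchy--Schwarz inequality $\|t\eta\|^{2^k}\leq\|t^{2^k}\eta\|\,\|\eta\|^{2^k-1}$ then gives $\|t\|\leq r$.

Let $\cA$ be the abelian von Neumann algebra generated by $\cA_0$ on the completion. The map $\nu(b)=V^*bV$ from $\cA$ to $\cZ$ is normal, positive and $\cZ$-linear. It is faithful by cyclicity. By \eqref{eq:norm},
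\[
\|\psi[b](U)\xi\|^2+\|\psi[b](U)^*\xi\|^2=\|bV\xi\|^2 .
\]
So Kaplansky's density theorem extends $b\mapsto\psi[b](A)$ to $\cA$, continuously from the strong to the strong-$*$ topology on bounded sets. The identities \eqref{eq:calc} persist, as do $\psi[zb]=z\psi[b]$ and $\psi[cb]=\psi[b](c\,\cdot)$. Thus $\psi[b]$ is a field of energy $\nu(b^*b)$, and $\psi[b]$ and $\psi[b']$ anticommute when $bb'^*=0$.

Let $p_0\in\cA$ be the kernel projection of $t$. By \eqref{eq:calc}, $\kappa:=\psi[p_0]$ is a Clifford field. Call a projection $p\in\cA$ \emph{regular} if $\eps tp\geq\delta p$ for some $\delta>0$ and some sign $\eps$. Then $\psi[|t|^{-1/2}p]$ is a Lie field of sign $\eps$. Its energy $\nu(|t|^{-1}p)$ has the same support as $\nu(p)$, so Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:atom}
\nu(p)\geq\delta\,\nu(|t|^{-1}p)\geq\delta\supp\nu(p).
\end{equation}
The same estimate holds for every subprojection of $p$.

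We claim that a nonzero regular $p$ dominates a nonzero projection $p'$ with $\cA p'=\cZ p'$. Let $d$ be the infimum of $\|\nu(q)\|$ over nonzero projections $q\leq p$. Choose such a projection $p'$ with $\|\nu(p')\|<d+\delta$. Write $p'=q_1+q_2$ as a sum of projections, and put $y_i=\supp\nu(q_i)$ and $y=y_1y_2$. If $y\neq0$, then $yq_1\neq0$, while \eqref{eq:atom} gives $\nu(yq_1)\leq(\|\nu(p')\|-\delta)y$. This contradicts the definition of $d$, so $y_1y_2=0$. Faithfulness gives $y_iq_i=q_i$, and hence $q_1=y_1p'$. The C$^*$-algebra $\cZ p'$ thus contains all projections of $\cA p'$, which proves the claim.

By Zorn's lemma, $I-p_0$ is a sum of orthogonal regular projections $p_j$ with $\cA p_j=\cZ p_j$. Put $z_j=\supp\nu(p_j)$. The map $z\mapsto zp_j$ is an isomorphism of $\cZ z_j$ onto $\cA p_j$. So there is a $*$-homomorphism $\chi_j:\cA\to\cZ z_j$ with $bp_j=\chi_j(b)p_j$. Define
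\[
\ell_j=\psi[|t|^{-1/2}p_j],\qquad T_j=\chi_j(|t|^{1/2}).
\]
Then $\psi[p_j]=T_j\ell_j$ and $\ell_j(cA)=\chi_j(c)\ell_j(A)$, and $\psi=\psi[p_0]+\sum_j\psi[p_j]$. Finally, Lemma \ref{lem:gap} gives $T_j^2\leq T_j^2E(\ell_j)=\nu(p_j)\leq I$.
\end{proof}

Individual terms can be split or merged, but the decomposition is unique in the following sense.

\begin{prop}\label{prop:unique}
Let $\psi=\kappa+\sum_jT_j\ell_j$ be a field on a von Neumann algebra $\cM$. Assume that $\kappa$ is a Clifford field, that $\ell_j$ is a Lie field of sign $\eps_j$ vanishing on the abelian summand of $\cM$, and that these fields mutually anticommute. Assume that the $T_j$ are commuting even positive contractions that commute with all these fields. Then for every bounded Borel function $f$ on $[-1,1]$, the field
\[
\psi_f=f(0)\kappa+\sum_jf(\eps_jT_j^2)\,T_j\ell_j
\]
takes values in $\cW^*(\psi)$ and depends only on $\psi$ and $f$. In particular, $\kappa$ is determined by $\psi$.
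\end{prop}

\begin{proof}
We have $\psi_1=\psi$ and
\begin{equation}\label{eq:rec}
[D_\psi(A,B),\psi_{t^k}(C)]=\psi_{t^{k+1}}(AB^*C-CB^*A).
\end{equation}
The span of the elements $AB^*C-CB^*A$ is invariant under multiplication by unitaries and contains all commutators. So it is an ideal with abelian quotient. The complement of the abelian summand has no characters, and is therefore contained in this ideal. On the abelian summand $\psi_{t^{k+1}}=0$. Hence \eqref{eq:rec} proves the assertion for polynomials.

For each $\xi$ there is a finite measure $m_\xi$ with $\langle\xi,E(\psi_f)\xi\rangle=\int|f|^2\,dm_\xi$. By \eqref{eq:norm} and dominated convergence, the assertion passes to bounded pointwise limits of sequences, and so to all $f$.
\end{proof}

\section{$\Rb$-linear unitary preservers of C$^*$-algebras}

In this section we identify Clifford fields and Lie fields with the blocks of Section 2, and then prove the main theorem.

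\begin{lem}\label{lem:Cl}
A Clifford field $\psi$ on a von Neumann algebra $\cM$ is a Clifford block over $\cZ(\psi)$. If $\cM$ is abelian, every field on $\cM$ is a Clifford field.
\end{lem}

\begin{proof}
The maps $L,R$ of Lemma \ref{lem:LR} take values in $\cZ(\psi)$. For $x\geq0$, let $\Sigma(x)$ be the set of operators $-\sum_sL(A_sA_s^*)$, taken over finite families with $\sum_sA_s^*A_s=x$. It contains $-L(x)$, and it is bounded above by $R(x)$ because $D(A_s,A_s)\geq0$. Let $\tau(x)$ be its supremum in the self-adjoint part of $\cZ(\psi)$.

Clearly $\Sigma(x)+\Sigma(y)\subseteq\Sigma(x+y)$. Conversely, let $\sum A_s^*A_s=x+y$. Write $A_s=a_s(x+y)^{1/2}$ with $\sum a_s^*a_s=\supp(x+y)$. The families $(a_sx^{1/2})$ and $(a_sy^{1/2})$ give the reverse inclusion. So $\tau$ is additive. It is also positively homogeneous and invariant under unitary conjugation, and hence extends to a linear map with $\tau(xy)=\tau(yx)$. Now $\omega_1=L+\tau$ and $\omega_2=R-\tau$ are positive, and $D(A,B)=\omega_1(AB^*)+\omega_2(B^*A)$.

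If $\cM$ is abelian, then $D(A,B)=D(AB^*,I)$. For a projection $c$, the operator $D(c,I)$ is the energy of $\psi(c\,\cdot)$, so it commutes with both $\psi(c\,\cdot)$ and $\psi((I-c)\,\cdot)$. Projections span a dense subspace, and the second assertion follows.
\end{proof}

Below, $\mathbf e_i$ are the unit vectors of $\Zb^n$, and $|\alpha|=\sum_i\alpha_i$.

\begin{lem}\label{lem:vacuum}
Let $\ell$ be a Lie field of sign $+1$ on $M_n(\cN)$, with $n\geq3$ and $n>\|E(\ell)\|+1$. Its Hilbert space is a finite orthogonal sum of graded subspaces $\cK(\alpha,\beta)$, indexed by $\alpha,\beta\in\Zb_{\geq0}^n$, with the following properties. A space whose index has a negative entry is understood to be zero.
\begin{enumerate}
\item $E(\ell)=|\alpha|+|\beta|$ on $\cK(\alpha,\beta)$. The operator $\ell(ae_{ij})$ maps this space into $\cK(\alpha+\mathbf e_i,\beta-\mathbf e_j)$, and $\ell(ae_{ij})^*$ maps it into $\cK(\alpha-\mathbf e_i,\beta+\mathbf e_j)$.
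\item $\cK_0:=\bigoplus_\alpha\cK(\alpha,0)$ lies in no proper reducing subspace.
\item $D(A,B)\xi=D(AB^*,I)\xi$ for all $\xi\in\cK_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:list} to the restriction of $\ell$ to $M_n(\Cb)$. Only modules with $n\gamma\leq\|E(\ell)\|<n$ can occur, so $\gamma=0$ by \eqref{eq:GZ}. These modules lie in tensor powers of $\Cb^{n|n}$. Hence the commuting operators $h_{pq}=D(e_{pq},e_{pq})$ have finite joint spectrum, consisting of points $(\alpha_p+\beta_q)_{p,q}$ with $\alpha,\beta\in\Zb_{\geq0}^n$ and $|\alpha|+|\beta|<n-1$. As $\min_p\alpha_p=0$, the point determines $(\alpha,\beta)$. Let $\cK(\alpha,\beta)$ be the joint eigenspace. On it, $E(\ell)=\sum_ph_{pp}=|\alpha|+|\beta|$.

By \eqref{eq:Lie}, $[h_{pq},\ell(ae_{ij})]=(\delta_{pi}-\delta_{qj})\ell(ae_{ij})$. So if $\ell(ae_{ij})$ is nonzero on $\cK(\alpha,\beta)$, it maps that space into some $\cK(\alpha',\beta')$ with $\alpha'-\alpha-\mathbf e_i$ a constant vector. Both $\alpha'$ and $\alpha+\mathbf e_i$ have minimum $0$. Hence $\alpha'=\alpha+\mathbf e_i$ and $\beta'=\beta-\mathbf e_j$. This proves (1), the last statement following by taking adjoints.

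If (2) fails, some nonzero reducing subspace is orthogonal to $\cK_0$. Choose in it a nonzero $\xi\in\cK(\alpha,\beta)$ with $|\beta|$ minimal. Then $\beta\neq0$, and every $\ell(A)$ kills $\xi$. Pick $i,j$ with $\alpha_i=0$ and $\beta_j>0$. Then $\ell(e_{ij})^*\xi=0$ as well, so $\beta_j\xi=h_{ij}\xi=0$, a contradiction.

For (3), let $\xi\in\cK(\alpha,0)$ and choose $i$ with $\alpha_i=0$. By (1), $D(ae_{ij},be_{ik})\xi=0$ for all $a,b,j,k$. In the notation of Lemma \ref{lem:LR},
\[
R(b^*ae_{kj})\xi=-\delta_{jk}L(ab^*e_{ii})\xi .
\]
Thus $R(ae_{kj})\xi=\delta_{jk}\tau(a)$, where $\tau$ does not depend on $j$ and satisfies $\tau(b^*a)=\tau(ab^*)$. It follows that $R(B^*A)\xi=R(AB^*)\xi$, which is (3).
\end{proof}

\begin{prop}\label{prop:tensor}
Every Lie field $\ell$ on a von Neumann algebra $\cM$ with no finite type I summand is a tensor block.
\end{prop}

\begin{proof}
Passing to the opposite algebra if necessary, we assume that the sign is $+1$. For every $n$ we can write $\cM=M_n(\cN)$, so Lemma \ref{lem:vacuum} applies. The energy is central and has finite spectrum in $\Zb_{\geq0}$. A finite direct sum of tensor blocks of one sign is a tensor block, since zero homomorphisms may be added in \eqref{eq:tensor}. So we may assume that $E(\ell)=kI$.

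Put $\theta(x)=D(x,I)|_{\cK_0}$. Define multilinear maps $\theta_m$ with values in $\cB(\cK_0)$ by $\theta_0=I$ and
\begin{equation}\label{eq:Frob}
\begin{aligned}
\theta_m(x_1,\dots,x_m)={}&\theta_{m-1}(x_1,\dots,x_{m-1})\theta(x_m)\\
&-\sum_{s<m}\theta_{m-1}(x_1,\dots,x_sx_m,\dots,x_{m-1}).
\end{aligned}
\end{equation}
We claim that for $m\leq n$ and $A_s,B_s\in\cM e_{ss}$,
\begin{equation}\label{eq:Fock}
\ell(A_1)\cdots\ell(A_m)\,\ell(B_m)^*\cdots\ell(B_1)^*|_{\cK_0}=\theta_m(A_1B_1^*,\dots,A_mB_m^*).
\end{equation}
Let $\xi\in\cK_0$. By Lemma \ref{lem:vacuum}(1), $\ell(A_m)$ kills $\ell(B_{m-1})^*\cdots\ell(B_1)^*\xi$. So $\ell(A_m)\ell(B_m)^*$ may be replaced by $D(A_m,B_m)$. For $s<m$ we have $B_sA_m^*=0$, and \eqref{eq:Lie*} gives
\[
[D(A_m,B_m),\ell(B_s)^*]=-\ell(B_mA_m^*B_s)^*.
\]
Also $D(A_m,B_m)\xi=\theta(A_mB_m^*)\xi$ by Lemma \ref{lem:vacuum}(3). Moving $D(A_m,B_m)$ to the right thus reproduces \eqref{eq:Frob}, and \eqref{eq:Fock} follows by induction.

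Regard $\theta_m$ as a linear map on the algebraic tensor power of $\cM$. For $x=x_1\otimes\cdots\otimes x_m$ and $p\in\{1,\dots,n\}^m$, put
\[
W_p(x)=\ell(x_me_{p_mm})^*\cdots\ell(x_1e_{p_11})^*|_{\cK_0}.
\]
By \eqref{eq:Fock}, $\theta_m(xy^*)=\sum_pW_p(x)^*W_p(y)$ for elementary tensors $x,y$. For $m=k+1\leq n$ every $W_p(x)$ vanishes, because $|\beta|\leq k$. Hence $\theta_{k+1}=0$. For $m=k$, the formula shows that $\theta_k/k!$ is positive definite, and it is unital by \eqref{eq:Frob}.

The minimal Stinespring dilation of $\theta_k/k!$ consists of commuting unital $*$-homomorphisms $\pi_1,\dots,\pi_k$ on a space $\cL$ and an isometry $V:\cK_0\to\cL$. They satisfy $\theta_k(x)=k!\,V^*\Pi(x)V$, where $\Pi(x)=\pi_1(x_1)\cdots\pi_k(x_k)$. The grading of $\cK_0$ induces one on $\cL$ for which $V$ and the $\pi_s$ are even. The equation $\theta_{k+1}=0$ reads $V^*\Pi(x)V\theta(a)=V^*\Pi(x)\sum_s\pi_s(a)V$. By minimality,
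\begin{equation}\label{eq:int}
V\theta(a)=\sum_s\pi_s(a)V,\qquad a\in\cM.
\end{equation}

Let $\tilde\ell$ be given by \eqref{eq:tensor}, and let $\Omega\in\bigwedge\Cb^k$ be the vacuum. On $\cL\otimes\Omega$ we have $\tilde\ell=0$ and $D_{\tilde\ell}(A,B)=\sum_s\pi_s(AB^*)\otimes I$. Consider the assignment
\[
\ell(B_1)^*\cdots\ell(B_m)^*\xi\longmapsto\tilde\ell(B_1)^*\cdots\tilde\ell(B_m)^*(V\xi\otimes\Omega),\qquad\xi\in\cK_0 .
\]
Apply $\ell(A)$ to the vector on the left. Using the definition of $D$ and \eqref{eq:Lie*}, we get a sum of words of length $m-1$, applied to $\xi$ or to the vectors $\theta(AB_s^*)\xi$. By \eqref{eq:int}, the same formula describes the action of $\tilde\ell(A)$ on the right. Induction on $m$ shows that the assignment preserves inner products. By Lemma \ref{lem:vacuum}(2), it extends to an even isometry of the whole space that intertwines $\ell$ with $\tilde\ell$ and $\ell(\cdot)^*$ with $\tilde\ell(\cdot)^*$.
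\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\cC$ be a unital C$^*$-algebra with no two-dimensional irreducible representation. Let $\varphi:\cC\to\cB(\cH)$ be $\Rb$-linear, and let $\psi$ be given by \eqref{eq:field}. Then $\varphi$ preserves unitaries if and only if
\[
\psi=\kappa+\sum_jT_j\ell_j,
\]
where, for some abelian von Neumann algebra $\cZ$ of even operators on $\cH\oplus\cH$,
\begin{enumerate}
\item $\kappa$ is a Clifford block, and each $\ell_j$ is a tensor block or a matrix block, over $\cZ$;
\item the blocks mutually anticommute;
\item the $T_j\in\cZ$ are positive contractions with $E(\kappa)+\sum_jT_j^2E(\ell_j)=I$.
\end{enumerate}
One can take $\cZ=\cZ(\psi)$ and blocks with values in $\cW^*(\psi)$. The decomposition can be chosen as the restriction of one on $\cC^{**}$ that is unique in the sense of Proposition \ref{prop:unique}. Matrix blocks of size $n$ are needed only if $n\geq3$ and $\cC$ has an irreducible representation of dimension $n$.

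For an arbitrary unital C$^*$-algebra $\cC$, the field of a preserver has this form with one additional term $\psi(c_2\,\cdot)$ in the sum and in (2), whose energy is added in (3). Here $c_2$ is the unit of the type I$_2$ summand of $\cC^{**}$.
\end{thm}

\begin{proof}
Conditions (1)--(3) make $\psi$ a field of energy $I$, so sufficiency follows from Lemma \ref{lem:field}.

Conversely, extend $\psi$ normally to $\cM=\cC^{**}$ by Lemma \ref{lem:LR}. For finite $n$, let $c_n$ be the unit of the type I$_n$ summand of $\cM$, and put $c_\infty=I-\sum_nc_n$. Recall that $c_n\neq0$ exactly when $\cC$ has an irreducible representation of dimension $n$. By normality, $\psi$ is the sum of the mutually anticommuting fields $\psi(c_s\,\cdot)$, and $\cZ(\psi(c_s\,\cdot))\subseteq\cZ(\psi)$.

By Lemma \ref{lem:Cl}, $\psi(c_1\,\cdot)$ is a Clifford field. For $3\leq s\leq\infty$, apply Proposition \ref{prop:split} on $c_s\cM$. Terms coming from different $s$ anticommute, because they are odd and lie in the respective algebras $\cW^*(\psi(c_s\,\cdot))$. The Clifford terms add up to a Clifford field $\kappa$ with $\cZ(\kappa)\subseteq\cZ(\psi)$. It is a Clifford block by Lemma \ref{lem:Cl}.

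The Lie fields coming from $c_\infty\cM$ are tensor blocks by Proposition \ref{prop:tensor}. Let $\ell_j$ come from $c_n\cM=M_n(\cN)$, where $\cN$ is abelian. If $c_nA=\sum a_{pq}e_{pq}$, then
\[
\ell_j(A)=\sum_{p,q}\chi_j(a_{pq})\,\ell_j(e_{pq}).
\]
If the sign is $+1$, this is the matrix block with $\sigma=\ell_j|_{M_n(\Cb)}$ and $\pi(A)=(\chi_j(a_{pq}))$. If the sign is $-1$, compose both $\sigma$ and $\pi$ with the transpose. Adding the energies gives (3).
\end{proof}

\section{$\Rb$-linear unitary preservers on $M_n(\Cb)$}

In this section we make the classification explicit for $n\geq3$, and then show that it breaks down for $n=2$.

Fields on spaces with grading operators $\Gamma_0,\dots,\Gamma_r$ become anticommuting fields on the graded tensor product, where the $j$-th acts as $\Gamma_0\otimes\cdots\otimes\Gamma_{j-1}\otimes\psi_j\otimes I\otimes\cdots\otimes I$. A preserver is \textbf{irreducible} if it is not equivalent to a nontrivial direct sum. Every preserver into a matrix algebra is equivalent to a direct sum of irreducible ones.

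\begin{thm}\label{thm:matrix}
Let $n\geq3$. Up to equivalence and reversal of the grading, the fields of the irreducible $\Rb$-linear unitary preservers from $M_n(\Cb)$ into matrix algebras are exactly the fields
\[
\psi=\kappa+\sum_{j=1}^r|t_j|^{1/2}\sigma_j,\qquad r\geq0,
\]
acting on the graded tensor product, where
\begin{enumerate}
\item $\kappa$ is the Fock representation of a form $\Tr(FAB^*+GB^*A)$ with $F,G\geq0$;
\item $t_1,\dots,t_r$ are distinct nonzero real numbers;
\item $\sigma_j$ is a nonzero $\sigma_{\lambda,\mu,\gamma}$ from \eqref{eq:GZ}, composed with the transpose if $t_j<0$;
\item $\Tr(F+G)+\sum_j|t_j|E(\sigma_j)=1$.
\end{enumerate}
The form in (1) and the pairs $(t_j,\sigma_j)$ are determined by the preserver.
\end{thm}

\begin{proof}
If the preserver is irreducible, then $\cZ(\psi)=\Cb$, so the weights in Proposition \ref{prop:split} are scalars. In finite dimensions only finitely many terms are nonzero. Add together the Lie fields that have the same signed weight $t_j=\eps_jT_j^2$. The sum is again a Lie field.

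Consider the algebra generated by any one of the resulting terms. Its irreducible representations are the Fock representation in the Clifford case (Lemma \ref{lem:Cl}), and are given by Lemma \ref{lem:list} otherwise. In each of them the grading automorphism is inner. So the center of this algebra is even, and hence lies in $\cZ(\psi)=\Cb$. Each term therefore generates a full matrix algebra with inner grading. After multiplication of the odd elements by the inner grading operators of the preceding terms, these matrix algebras commute. Thus the Hilbert space is the graded tensor product of irreducible modules and a multiplicity space, which irreducibility forces to be one-dimensional.

Conversely, such a $\psi$ is a field of energy $I$. The odd unitary $\psi(I)+\psi(I)^*$ shows that the even and odd subspaces have equal dimension, so $\psi$ comes from a preserver. By Proposition \ref{prop:unique}, $\psi$ determines $\kappa$ and the pairs $(t_j,\sigma_j)$, and $\cW^*(\psi)$ contains their ranges. So $\psi$ is irreducible.
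\end{proof}

\begin{cor}\label{cor:threshold}
Let $n\geq3$ and $m<\min\{2^{n-1},n^2\}$. Every $\Rb$-linear unitary preserver $M_n(\Cb)\to M_m(\Cb)$ is equivalent to a direct sum of copies of $A\mapsto A$, $A^t$, $A^*$ and $\overline A$. This fails for $m=\min\{2^{n-1},n^2\}$.
\end{cor}

\begin{proof}
We may assume that the preserver is irreducible. A nonzero form in Theorem \ref{thm:matrix}(1) has rank at least $n$, which would force $2m\geq2^n$. So $\kappa=0$. Exponentiating the even parts of the $\mathfrak{sl}(n|n)$-modules gives an even unitary representation $g$ of $SU(n)\times SU(n)$ with
\[
g(u,v)\psi(A)g(u,v)^*=\psi(uAv^*).
\]
Nontrivial irreducible representations of $SU(n)$ have dimension at least $n$. As $m<n^2$, each irreducible constituent of $g$ is trivial on one of the two factors.

The map $\psi$ transforms as $\Cb^n\boxtimes\overline{\Cb^n}$. By Schur's lemma it can therefore only map $1\boxtimes\Cb^n$ to $\Cb^n\boxtimes1$, by a multiple of $A$, and $\overline{\Cb^n}\boxtimes1$ to $1\boxtimes\overline{\Cb^n}$, by a multiple of $A^t$. For $n\geq3$ these four representations are inequivalent. Since $E(\psi)=I$, no others occur, and
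\[
\psi(A)=\begin{pmatrix}0&A\otimes S\\0&0\end{pmatrix}\oplus\begin{pmatrix}0&A^t\otimes S'\\0&0\end{pmatrix},
\]
where $S,S'$ are odd unitaries between the multiplicity spaces. Splitting these spaces by parity gives the four maps.

For sharpness, take $r=0$, $F=0$ and $G=e_{11}$, which gives $m=2^{n-1}$. Alternatively take $2^{-1/2}\sigma_{(2),0,0}$. It acts on the graded symmetric square of $\Cb^{n|n}$, so $m=n^2$. The four standard maps have $\kappa=0$ and $t_1=\pm1$, and neither example does.
\end{proof}

We turn to $n=2$, using a family of maps from \cite[Remark 5.7]{CWY}. Let $A^\sharp=\Tr(A)I-A$ be the adjugate of $A\in M_2(\Cb)$. For a contraction $T$ on a Hilbert space $\cL$, define operators on $\cL\otimes\Cb^2$ by
\[
J_T=\begin{pmatrix}\sqrt{I-TT^*}&T\\T^*&-\sqrt{I-T^*T}\end{pmatrix},\qquad P=\frac{I+J_T}2,\qquad Q=I-P .
\]
Then $P$ is a projection. Identifying $A$ with $I\otimes A$, put $\varphi_T(A)=PA+Q(A^\sharp)^*$. For unitary $U$ we have $\varphi_T(U)=(P+\overline{\det U}\,Q)U$, so $\varphi_T$ is a unital preserver.

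\begin{thm}\label{thm:wild}
Let $\pi:\cC\to M_2(\Cb)$ be an irreducible representation.
\begin{enumerate}
\item The preservers $\varphi_T\circ\pi$ and $\varphi_{T'}\circ\pi$ are equivalent if and only if $T$ and $T'$ are unitarily equivalent.
\item If $T$ is a nonzero nilpotent partial isometry on $\Cb^2$, the field of $\varphi_T\circ\pi$ has no decomposition as in Theorem \ref{thm:main}(1)--(3).
\end{enumerate}
Thus that decomposition exists for all preservers on a unital C$^*$-algebra if and only if the algebra has no two-dimensional irreducible representation.
\end{thm}

\begin{proof}
As $\pi$ is onto, it suffices to consider $\varphi_T$ itself. An equivalence between unital preservers is a unitary conjugation. We have $\varphi_T(U)=U$ for $U\in SU(2)$, and $\varphi_T(iI)=iJ_T$. So the implementing unitary has the form $W\otimes I$, and it intertwines $J_T$ with $J_{T'}$. Hence $WT=T'W$. The converse is clear, and (1) follows.

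For any decomposition as in Theorem \ref{thm:main}, we have
\[
[D(A,B),\psi(C)]=\sum_j\eps_jT_j^3\ell_j(AB^*C-CB^*A),
\]
and this anticommutes with the range of $\psi$. The field of $\varphi_T$ is
\[
\psi(A)=\begin{pmatrix}0&PA\\A^\sharp Q&0\end{pmatrix},
\]
so that $D(e_{11},e_{11})=\diag(Pe_{11}P+Qe_{22}Q,\ e_{11}Pe_{11}+e_{22}Qe_{22})$. Put $S=(P_{11}+P_{22}-I)\otimes I$, where the $P_{ij}$ are the entries of $P$. Multiplying out gives
\[
[D(e_{11},e_{11}),\psi(e_{12})]=\begin{pmatrix}0&PSe_{12}\\-Se_{12}Q&0\end{pmatrix}.
\]
The anticommutator of this operator with $\psi(e_{21})$ has upper left entry $-PSQ$. For the $T$ in (2), $S=\frac12(T^*T-TT^*)\otimes I$, and $T^*T-TT^*$ does not commute with $T$. So $S$ does not commute with $P$, and $PSQ\neq0$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:derived}}

Write $\sbr xy$ for the anticommutator if $x$ and $y$ are both odd, and for the commutator otherwise. The Jacobi identity reads
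\[
\sbr{\sbr xy}w=\sbr x{\sbr yw}-(-1)^{|x||y|}\sbr y{\sbr xw}.
\]
We use $2n$ indices, divided into the \emph{halves} $\{1,\dots,n\}$ and $\{1',\dots,n'\}$. A symbol $X^d_{pq}$ always has $d\geq1$ and $p\neq q$, and $d$ is odd exactly when $p$ and $q$ lie in different halves.

\begin{lem}\label{lem:St}
There are linear maps $X^d_{pq}:\cN\to\cW^*(\psi)$, with values of parity $d$, such that $X^1_{ij'}(a)=\psi(ae_{ij})$, $X^d_{pq}(a)^*=X^d_{qp}(a^*)$, $\|X^d_{pq}\|\leq2^{d-1}\|\psi\|^d$, and
\begin{align}
\sbr{X^d_{pq}(a)}{X^e_{qr}(b)}&=X^{d+e}_{pr}(ab)&&\text{if }p\neq r,\label{eq:S1}\\
\sbr{X^d_{pq}(a)}{X^e_{rs}(b)}&=0&&\text{if }q\neq r\text{ and }p\neq s.\label{eq:S2}
\end{align}
\end{lem}

\begin{proof}
Put $X^1_{j'i}(a)=\psi(a^*e_{ij})^*$, $X^2_{il}(a)=L(ae_{il})$ and $X^2_{k'j'}(a)=R(ae_{kj})$. By Lemma \ref{lem:LR},
\begin{equation}\label{eq:base}
\sbr{X^1_{ij'}(a)}{X^1_{k'l}(b)}=\delta_{jk}L(abe_{il})+\delta_{il}R(bae_{kj}).
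\end{equation}
Together with $\{\psi(A),\psi(B)\}=0$, this gives both relations for $d+e=2$.

Let $m\geq3$. Suppose that the $X^d$ are defined for $d<m$, and that the relations hold for $d+e<m$. For $2\leq d<m$ and any $u\neq q$ outside the half of $p$, we then have
\begin{equation}\label{eq:factor}
X^d_{pq}(a_1a_2)=\sbr{X^1_{pu}(a_1)}{X^{d-1}_{uq}(a_2)}.
\end{equation}

We first prove \eqref{eq:S2} for $d+e=m$. By symmetry, we may assume either that $d$ is even, or that $d,e$ are odd and $d\geq3$. In the first case $q$ is in the half of $p$. In the second case one of $r,s$ is. Since $n\geq3$, we can choose $u\notin\{q,r,s\}$ outside the half of $p$. By induction, both entries of the bracket in \eqref{eq:factor} have zero bracket with $X^e_{rs}(b)$. The Jacobi identity gives \eqref{eq:S2}.

Next let $p,q,r$ be distinct, let $2\leq d<m$, and take $u\notin\{q,r\}$ outside the half of $p$. By induction $\sbr{X^1_{pu}}{X^{m-d}_{qr}}=0$. So \eqref{eq:factor} and the Jacobi identity give
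\begin{equation}\label{eq:move}
\sbr{X^d_{pq}(a_1a_2)}{X^{m-d}_{qr}(b)}=\sbr{X^1_{pu}(a_1)}{X^{m-1}_{ur}(a_2b)}.
\end{equation}
Take $d=2$, and fix $q\notin\{p,r\}$ in the half of $p$. Then every $u\neq r$ in the other half is allowed. The choices $(a_1,a_2)=(a,I)$ and $(a_1,a_2)=(I,a)$ show that $\sbr{X^1_{pu}(a)}{X^{m-1}_{ur}(b)}$ depends only on $ab$, and not on $u$. Define $X^m_{pr}(ab)$ to be this operator. Then \eqref{eq:S1} holds in total degree $m$, by definition for $d=1$ and by \eqref{eq:move} for $d\geq2$.

The norm bound and the formula for adjoints follow by induction from \eqref{eq:S1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:derived}}]
Define
\[
\psi^{(k)}\Bigl(\sum a_{ij}e_{ij}\Bigr)=\sum X^{2k+1}_{ij'}(a_{ij}).
\]
The growth estimate and (1) follow from Lemma \ref{lem:St}. We next prove that
\begin{equation}\label{eq:triple}
[\{\psi^{(j)}(A),\psi^{(k)}(B)^*\},\psi^{(l)}(C)]=\psi^{(j+k+l+1)}(AB^*C-CB^*A).
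\end{equation}
We compare with the \emph{model} in which $X^d_{pq}(a)$ is replaced by $t^dae_{pq}$, in the graded algebra of $2n\times2n$ matrices over $\cN[t]$. The relations \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:triple} hold in the model by matrix multiplication. So it suffices to show that $\sbr{\sbr xy}w$, for odd generators $x,y,w$, is the same combination of generators as in the model.

Call generators with indices $pq$ and $qp$ \emph{opposite}. The bracket of two non-opposite generators is given by \eqref{eq:S1} or \eqref{eq:S2}, so it agrees with the model. If $x$ and $y$ are not opposite, then $\sbr xy$ is zero or an even generator. It is not opposite to the odd $w$, and we are done.

It remains to compute the bracket of
\[
H^{d,e}_{pq}(a,b)=\sbr{X^d_{pq}(a)}{X^e_{qp}(b)}
\]
with $w=X^f_{rs}(c)$. Here we allow $d,e$ to be both even or both odd. If $\{p,q\}\neq\{r,s\}$, the Jacobi identity expands this bracket into brackets of non-opposite generators, and it agrees with the model. If $\{p,q\}=\{r,s\}$, it is enough to express $H^{d,e}_{pq}$ through operators $H$ with other index sets, by an identity that also holds in the model. For $d\geq2$, equation \eqref{eq:factor} and the Jacobi identity give
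\[
H^{d,e}_{pq}(a,b)=H^{1,d+e-1}_{pu}(a,b)\pm H^{d-1,e+1}_{uq}(I,ba),
\]
with a sign that depends only on the parities. The case $e\geq2$ is symmetric. For $d=e=1$, equation \eqref{eq:base} gives
\[
H^{1,1}_{ij'}=H^{1,1}_{ik'}+H^{1,1}_{lj'}-H^{1,1}_{lk'},\qquad l\neq i,\quad k\neq j.
\]
Both identities hold in the model, so \eqref{eq:triple} is proved.

Finally we prove (2), after which \eqref{eq:triple} becomes (3). Put
\[
\Delta=\{\psi^{(j+1)}(A),\psi^{(k)}(B)^*\}-\{\psi^{(j)}(A),\psi^{(k+1)}(B)^*\}.
\]
We may assume that $A$ and $B$ each have a single nonzero entry. If the positions differ, then $\Delta=0$ by \eqref{eq:S1} and \eqref{eq:S2}. Let $A=ae_{pq}$ and $B=be_{pq}$, and put $h=D(e_{pr},e_{pr})$ with $r\neq q$. By \eqref{eq:triple} and its adjoint, $\Delta$ is central in $\cW^*(\psi)$, and
\[
\Delta=[h,\{\psi^{(j)}(A),\psi^{(k)}(B)^*\}].
\]
By the Kleinecke--Shirokov theorem \cite{Kle}, a commutator $[h,y]$ that commutes with $h$ is quasinilpotent. Being central, $\Delta$ is also normal. Hence $\Delta=0$.
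\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Belti\c{t}\u{a} and K.-H. Neeb, \emph{Schur--Weyl theory for C$^*$-algebras}, arXiv:1101.6034; \emph{Polynomial representations of C$^*$-algebras and their applications}, arXiv:1608.02445.

\bibitem{BR} V. M. Buchstaber and E. G. Rees, \emph{The Gelfand map and symmetric products}, Selecta Math. (N.S.) \textbf{8} (2002), 523--535.

\bibitem{CS} H. Chen and J. Sun, \emph{Universal central extensions of $\mathfrak{sl}_{m|n}$ over $\Zb/2\Zb$-graded algebras}, arXiv:1311.7079.

\bibitem{CL} W.-S. Cheung and C.-K. Li, \emph{Linear maps transforming the unitary group}, Canad. Math. Bull. \textbf{46} (2003), 54--58.

\bibitem{CWY} L. Cui, W. Wu and W. Yuan, \emph{$\Rb$-linear unitary preservers of C$^*$-algebras}, arXiv:2611.13822.

\bibitem{CP} J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on C$^*$-algebras}, J. Funct. Anal. \textbf{33} (1979), 135--164.

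\bibitem{Gol} S. Goldstein, \emph{Stationarity of operator algebras}, J. Funct. Anal. \textbf{118} (1993), 275--308.

\bibitem{GIW} M. D. Gould, P. S. Isaac and J. L. Werry, \emph{Matrix elements for type 1 unitary irreducible representations of the Lie superalgebra $gl(m|n)$}, arXiv:1311.4246.

\bibitem{GZ} M. D. Gould and R. B. Zhang, \emph{Classification of all star irreps of $gl(m|n)$}, J. Math. Phys. \textbf{31} (1990), 2552--2559.

\bibitem{JN} B. Janssens and K.-H. Neeb, \emph{Norm continuous unitary representations of Lie algebras of smooth sections}, arXiv:1302.2535.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vols. I and II, American Mathematical Society, 1997.

\bibitem{Kle} D. C. Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.

\bibitem{KLP} B. Kuzma, C.-K. Li and E. Poon, \emph{(Real)linear preservers of multiples of unitaries and matrix pairs with some extremal norm properties}, arXiv:2510.05303.

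\bibitem{Mar} M. Marcus, \emph{All linear operators leaving the unitary group invariant}, Duke Math. J. \textbf{26} (1959), 155--163.

\bibitem{RS} U. Rehmann and C. Soul\'e, \emph{Finitely presented groups of matrices}, in: Algebraic K-theory, Lecture Notes in Math. \textbf{551}, Springer, 1976, 164--169.

\bibitem{RD} B. Russo and H. A. Dye, \emph{A note on unitary operators in C$^*$-algebras}, Duke Math. J. \textbf{33} (1966), 413--416.

\bibitem{Wei} A. Wei, \emph{Linear transformations preserving the real orthogonal group}, Canad. J. Math. \textbf{27} (1975), 561--572.

\end{thebibliography}

\end{document}
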